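\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{{\bm a}}
\newcommand{\lock}{\mathsf{L}_{\ba}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\per}{per}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Prevalent functions with superpolynomially decaying variations]
{Ergodic optimization of prevalent functions with superpolynomially decaying variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
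On a one-sided subshift of finite type, consider the space of functions whose
$n$-th variation is $O(a_n)$. We prove that if $a_n$ decays faster than every
power of $n$, then a prevalent function in this space has a unique maximizing
measure, which is periodic and is unchanged by small perturbations. Earlier
prevalence theorems required at least exponential decay. On the full shift the
conclusion fails for every power $n^{-s}$, and when $a_{2n}/a_n$ converges it
holds exactly if the limit is zero. We also construct a sequence $(a_n)$ for
which the property is open and dense but not prevalent. The main proof combines
isolation lemmas with a descent through Rauzy graphs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{How much regularity makes optimal orbits periodic?}

Given a dynamical system and a continuous function $f$, an invariant probability
measure is \emph{maximizing} if it gives $f$ the largest possible integral. As
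in \cite{BZ}, we say that $f$ has \emph{property~$\sP$} if some maximizing
measure is carried by a periodic orbit. For hyperbolic systems this property is
expected to be typical among regular functions, both in a probabilistic sense
(Hunt and Ott \cite{HO}) and in a topological one (Yuan and Hunt \cite{YH}). The
topological statement was proved by Quas and Siefken \cite{QS} for very regular
functions on the shift, by Contreras \cite{Co} for Lipschitz functions and
expanding maps, and by Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} for other
uniformly hyperbolic maps.

Our subject is the probabilistic statement on shift spaces, where regularity is
measured by a bound $O(a_n)$ on the $n$-th variation. For the shift on two
symbols, Bochi and Zhang \cite{BZ} proved that property~$\sP$ is prevalent when
$a_{n+1}/a_n=O(2^{-2^{n+2}})$, and asked about larger spaces. Ding, Li and Zhang
\cite{DLZ} relaxed the condition to $a_{n+1}/a_n=O(\theta^n)$ with $\theta<1/4$.
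Recently Hao, Koval and Li \cite{HKL} settled the H\"older case $a_n=\theta^n$,
for all subshifts of finite type. (See \cite{GSZ} for expanding circle maps.) In
the opposite direction, Jiang, Li and Sun \cite{JLS} found a summable sequence
$(a_n)$ for which property~$\sP$ fails on a nonempty open set.

We show that prevalence goes well beyond the H\"older class, and that the border
lies at polynomial decay.

\subsection{Precise statements}

Let $(X,\sigma)$ be a nonempty one-sided subshift of finite type, given by a
transition matrix on $D\ge2$ symbols. Transitivity is not assumed. The main
example is $\Omega\coloneqq\{0,1\}^\N$, where $\N=\{0,1,\dots\}$.

Let $\ba=(a_n)_{n\in\N}$ be a nonincreasing sequence of positive numbers tending
to $0$. Put $d_\ba(x,y)\coloneqq a_n$ if $x$ and $y$ first differ at position
$n$. Let $\var_n(f)$ be the largest oscillation of $f$ on a cylinder $[w]$ with
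$|w|=n$. The $d_\ba$-Lipschitz functions form a Banach space $C^\ba(X)$, with
norm
\[
\|f\|_\ba\coloneqq\|f\|_\infty+\Lip_\ba(f),\qquad
\Lip_\ba(f)=\sup_n\var_n(f)/a_n .
\]
A function has the \emph{locking property} if one periodic measure is the unique
maximizing measure of all functions in some neighborhood of it. These functions
form an open set $\lock\subset C^\ba(X)$.

A Borel subset $S$ of a Banach space is \emph{prevalent} \cite{HSY} if there is
a random vector $g$ with compactly supported law such that, for each $f_0$ in
the space, $f_0+g\in S$ almost surely. Prevalent sets are dense.

\begin{theorem}\label{t.main}
The set $\lock$ is prevalent in $C^\ba(X)$ whenever
\begin{equation}\label{e.super}
a_n=O(n^{-s})\quad\text{for every }s>0 .
\end{equation}
\end{theorem}

No condition is placed on the ratios $a_{n+1}/a_n$. The theorem contains the
prevalence theorems of \cite{BZ,DLZ,HKL}. (A subshift with longer forbidden
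words can be recoded, which only shifts the indices of $\ba$.) It also covers
rates such as $e^{-\sqrt n}$ and $n^{-\log\log n}$.

The next result shows that no fixed power can replace \eqref{e.super}, and gives
the exact criterion for sequences that decay regularly.

\begin{theorem}\label{t.dichotomy}
Suppose that $a_{2n}/a_n$ converges, or that $\limsup a_{2n}/a_n<2^{-10^5}$.
Then $\lock$ is prevalent in $C^\ba(\Omega)$ if and only if
$\liminf a_{2n}/a_n=0$.
\end{theorem}

In the negative case of Theorem~\ref{t.dichotomy} the set $\lock$ is not even
dense. One might therefore hope that $\lock$ is prevalent whenever it is dense.
This is false.

\begin{theorem}\label{t.generic}
There is a summable sequence $\ba$ such that $\lock$ is open and dense in
$C^\ba(\Omega)$, but property~$\sP$ is not prevalent.
\end{theorem}

\subsection{The random perturbations}

A \emph{step function of level $k$} is a function of the first $k$ symbols. Our
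perturbations are series of such functions. They handle \eqref{e.super} as well
as the alternative hypothesis
\begin{equation}\label{e.alt}
\limsup a_{2n}/a_n<2^{-10^5}\quad\text{and}\quad\liminf a_{2n}/a_n=0 .
\end{equation}

\begin{theorem}\label{t.series}
Assume \eqref{e.super} or \eqref{e.alt}. There are independent random step
functions $g_1,g_2,\dots$, each of a fixed level, whose norms $\|g_r\|_\ba$ have
summable deterministic bounds, and such that for every $f_0\in C^\ba(X)$,
\[
f_0+\textstyle\sum_r g_r\in\lock\quad\text{almost surely.}
\]
\end{theorem}

The sum ranges in a continuous image of a product of finite-dimensional closed
balls, so its law has compact support. Hence Theorem~\ref{t.series} implies
Theorem~\ref{t.main} and the ``if'' part of Theorem~\ref{t.dichotomy}.

Unlike the Haar series of \cite{BZ}, most of our terms do not give independent
values to different cylinders. Independent values largely cancel along an orbit,
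and that loss is too large under \eqref{e.super}. We use instead truncated
moving averages of random signs, which change slowly along orbits.

\subsection{Main ideas of the proof of Theorem~\ref{t.series} and organization
of the paper}

Suppose that an ergodic maximizing measure is not periodic. Closed walks in the
Rauzy graphs of its support are almost optimal. After a random perturbation,
almost optimal orbits have almost equal word frequencies. An entropy argument
then produces, at some very high level, a short closed walk that branches. Next,
equality of frequencies lets us replace this walk by a much shorter branching
walk at a lower level. We repeat this until we meet a narrow range of levels
over which $\ba$ drops steeply, and there a branching walk cannot exist. Each
step also bounds the number of orbits that compete in the next one. For this
reason the last steps lose no factor depending on the level.

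The convexity argument that equalizes frequencies is a relative of the isolation
lemma of \cite{MVV} and of the gap estimate of \cite{DLZ}. Equality of
frequencies is used to bound periods in \cite{HKL}, and cutting a periodic orbit
in half at a repeated word comes from \cite{HLMXZ}. We use no theorem from these
papers.

Section~\ref{s.deficit} collects basic estimates. Section~\ref{s.graphs}
contains the combinatorics and Section~\ref{s.isolation} the probability. They
are combined in Section~\ref{s.proof}. The negative results are proved in
Section~\ref{s.negative}, and Section~\ref{s.questions} lists what remains open.

\section{More about deficits and step functions}\label{s.deficit}

All measures are invariant probabilities, and $\langle f,\nu\rangle$ denotes the
integral. The measure on a periodic orbit $O$ is written $\mu_O$. Put
\[
\beta(f)\coloneqq\max_\nu\langle f,\nu\rangle,\qquad
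\dfc_f(\nu)\coloneqq\beta(f)-\langle f,\nu\rangle,\qquad
\|\nu-\nu'\|_k\coloneqq\sum_{|w|=k}\big|\nu[w]-\nu'[w]\big| .
\]
We call $\dfc_f(\nu)$ the \emph{deficit} of $\nu$. We also write
\[
S_nf\coloneqq\sum_{i<n}f\circ\sigma^i,\qquad
A_m\coloneqq\sum_{k\ge m}a_k,\qquad
V_m(f)\coloneqq\sum_{k\ge m}\var_k(f)\le\Lip_\ba(f)\,A_m .
\]
A \emph{$k$-word} of a closed invariant set $Y$ is a word of length $k$ that
occurs in a point of $Y$. Let $\chi_{Y,k}(x)$ be $0$ if $x$ begins with a
$k$-word of $Y$, and $1$ otherwise. Note that the functions with property~$\sP$
form an $F_\sigma$ set for the supremum norm.

We need the Ma\~n\'e lemma (see \cite{Bo}) with explicit bounds.

\begin{lemma}\label{l.mane}
If $f$ has summable variations, there is a continuous function $u$ such that
$e_f\coloneqq\beta(f)-f+u\circ\sigma-u$ is nonnegative and, for $m\ge2$ and
$\ell\ge0$,
\begin{equation}\label{e.mane}
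\var_{m-1}(u)\le V_m(f),\qquad \var_{m+\ell}(S_{\ell+1}e_f)\le2V_m(f).
\end{equation}
\end{lemma}

\begin{proof}
Assume $\beta(f)=0$, and let
$u(x)\coloneqq\sup\{S_nf(y): n\ge0,\ \sigma^ny=x\}$. If $y_i=y_j$ with $i<j$,
comparison with the periodic point $(y_i\cdots y_{j-1})^\infty$ gives
$S_{j-i}f(\sigma^iy)\le V_2(f)$. Any orbit segment splits into at most $D$ such
loops and $D$ single steps, so $u$ is finite. Clearly $u\circ\sigma\ge u+f$. Two
points with the same first symbol can be preceded by the same words, which gives
the first bound. The second variation in \eqref{e.mane} is at most
\[
\sum_{k=m}^{m+\ell}\var_k(f)+\var_{m+\ell}(u)+\var_{m-1}(u)\le2V_m(f).\qedhere
\]
\end{proof}

Since $\langle e_f,\nu\rangle=\dfc_f(\nu)$, the function $e_f$ vanishes on the
support of every maximizing measure.

\begin{lemma}\label{l.layers}
If $\Lip_\ba(g)\le1$ then $g=\mathrm{const}+\sum_{k\ge1}(a_{k-1}-a_k)\phi_k$,
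where $\phi_k$ is a step function of level $k$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
By induction on $|w|$, choose nested closed intervals $I_w\supset g([w])$ of
length $a_{|w|}$. When $w$ grows from length $k-1$ to length $k$, the left
endpoint increases by an amount in $[0,a_{k-1}-a_k]$. These endpoints converge
uniformly to $g$.
\end{proof}

The passage from property~$\sP$ to locking goes back to \cite{YH}.

\begin{lemma}\label{l.lock}
Let $\ba$ be summable, and let $O$ have period $p$. If $\mu_O$ maximizes
$f\in C^\ba(X)$, then $f-t\chi_{O,p+1}\in\lock$ for every $t>0$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_{O,p+1}$, and let $\phi\colon X\to[0,1]$ have level $k$. If
$S_k\chi(x)=0$, then $x$ shares its first $k+p$ symbols with a point of $O$, so
$S_p\phi(x)=p\langle\phi,\mu_O\rangle$. Hence
$|\langle\phi,\nu-\mu_O\rangle|\le k\langle\chi,\nu\rangle$ for all $\nu$. In
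particular $\langle\chi,\nu\rangle>0$ unless $\nu=\mu_O$. By
Lemma~\ref{l.layers},
$|\langle g,\nu-\mu_O\rangle|\le A_0\Lip_\ba(g)\langle\chi,\nu\rangle$. So
$\mu_O$ is the only maximizing measure of $f-t\chi+g$ when $A_0\Lip_\ba(g)<t$.
\end{proof}

\section{Combinatorics of almost optimal orbits}\label{s.graphs}

\subsection{Rauzy graphs}

Let $Y$ be the support of a measure $\mu$, and let $k\ge2$. The \emph{Rauzy
graph} $G_k(Y)$ has the $(k-1)$-words of $Y$ as nodes and the $k$-words of $Y$
as arcs. An arc goes from its prefix to its suffix. A walk of length $T$ is the
same thing as a word of length $T+k-1$ whose subwords of length $k$ are arcs. A
closed walk \emph{spells} a periodic orbit of $X$, and hence a periodic measure.
A \emph{cycle} is a closed walk without repeated nodes. A \emph{fork} is a node
with at least two outgoing arcs. For $k\le m$, taking prefixes projects walks in
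$G_m(Y)$ to walks in $G_k(Y)$.

If $K$ is the support of a maximizing measure of $f$, then \eqref{e.mane} gives
\begin{equation}\label{e.closing}
\dfc_f(\nu)\le\frac{2V_m(f)}{\ell+1}\quad
\text{if $\nu$ is spelled by a closed walk in }G_{m+\ell}(K).
\end{equation}

Let $H_\mu(k)$ be the entropy of the partition into cylinders of length $k$. The
differences $h_\mu(k)\coloneqq H_\mu(k)-H_\mu(k-1)$ are nonincreasing. The
\emph{$\mu$-walk} on $G_k(Y)$ is the stationary Markov chain that uses each arc
$w$ with frequency $\mu[w]$. Given its initial node, its first $T$ steps have
conditional entropy $Th_\mu(k)$.

We say that a periodic orbit $W$ is \emph{forked at level $m$} if $G_m(W)$ has a
fork. It is then forked at all levels $2,\dots,m$.

\subsection{A criterion for short forked orbits}

\begin{lemma}\label{l.start}
Let $\mu$ be a maximizing measure of $f$, with support $K$. Suppose that
$2\le k\le m$, $T\ge1$ and $t>0$ satisfy
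\[
16\,T\,V_m(f)<t,\qquad
\sum_{|w|=k}\dfc_{f-t\chi_{[w]}}(\mu)\le\frac{t}{2T^3},\qquad
Th_\mu(m)>(m+1)\log D .
\]
Then some closed walk in $G_k(K)$ of length at most $2T$ spells an orbit that is
forked at level $k$.
\end{lemma}

\begin{proof}
Suppose not. Then a walk of length $T$ in $G_k(K)$ is determined by its initial
node and the number of times it uses each arc. Indeed, if two walks with the
same data part at a node, each must come back to that node to use the arc chosen
by the other. The two loops together spell a forked orbit.

Put $V\coloneqq V_m(f)$ and $f_w\coloneqq f-t\chi_{[w]}$ for $|w|=k$, so that
$V_m(f_w)=V$. By Lemma~\ref{l.mane},
\begin{equation}\label{e.cohom}
t\chi_{[w]}=e_{f_w}-e_f+\mathrm{const}+U_w-U_w\circ\sigma,
\qquad\var_{m-1}(U_w)\le2V.
\end{equation}
Call an arc $v$ of $G_m(K)$ \emph{bad} if, for some $w$, we have
$e_{f_w}>t/(2T)$ on all of $[v]$. By Markov's inequality, the bad arcs have
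total $\mu$-measure at most $T^{-2}$. By \eqref{e.mane}, $e_f\le2V$ on every
arc, and $e_{f_w}\le t/(2T)+2V$ on every arc that is not bad.

Take two walks of length $T$ in $G_m(K)$ with the same endpoints, the first of
which has no bad arc. Let $x,x'\in X$ begin with the corresponding words. By
\eqref{e.cohom}, for each $w$,
\[
t\big(S_T\chi_{[w]}(x)-S_T\chi_{[w]}(x')\big)
\le S_Te_{f_w}(x)+S_Te_f(x')+4V\le t/2+8TV<t .
\]
So $S_T\chi_{[w]}(x)\le S_T\chi_{[w]}(x')$. Both sides sum to $T$ over $w$, so
equality holds for all $w$. The two walks therefore have the same projection to
$G_k(K)$. As they end at the same node, they coincide.

Thus at most $D^{m-1}$ walks of length $T$ without bad arcs leave a given node.
The $\mu$-walk meets a bad arc within $T$ steps with probability at most $1/T$.
Hence
\[
Th_\mu(m)\le\log2+(m-1)\log D+T^{-1}\log D^T\le(m+1)\log D,
\]
a contradiction.
\end{proof}

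\subsection{Counting forks}

For the rest of this section, $W$ is a periodic orbit of period at most $L$. The
graphs $G_k\coloneqq G_k(W)$ are strongly connected. Let $N(k)$ be the number of
$k$-words of $W$, and let $\gamma(k)$ be the length of a shortest cycle in
$G_k$. Both are nondecreasing, and $\gamma(k)\le N(k)\le L$. If $W$ is forked at
level $k$ then $N(k)>k$. We will often use that, in a word given by a walk in
$G_k$, two occurrences of a $(k-1)$-word are at least $\gamma(k)$ apart.

A word $w$ has \emph{period} $q\ge1$ if $w_i=w_{i+q}$ whenever both are defined.
The least such $q$ is $\per(w)$. The next lemma is a finite analogue of a
theorem of Cassaigne \cite{Ca}.

\begin{lemma}\label{l.forks}
The graph $G_{k+1}$ has at most $2(10L/k+1)^2$ forks.
\end{lemma}

\begin{proof}
There are at most $L$ nodes, so we may assume $k\ge5$. Put
$s\coloneqq\lfloor k/5\rfloor\ge k/10$, and extend a point of $W$ to a
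bi-infinite periodic sequence $x$.

If $|z|=4s$, at most one symbol $a$ makes $\per(za)\le2s$. Indeed, index $z$ by
$-4s,\dots,-1$. If $za$ and $za'$ have periods $q,q'\le2s$, then
$a=z_{-q}=z_{-q-q'}=z_{-q'}=a'$. So for each fork $v$ we can choose
$i,j\in[0,L)$ such that
\[
x[i-k,i)=x[j-k,j)=v,\qquad x_i\ne x_j,\qquad \per(x[i-4s,i])>2s .
\]
Cut $[0,L)$ into at most $L/s+1$ intervals of at most $s$ integers. It suffices
to show that no three forks give the same pair of intervals. Suppose that
$(i_r,j_r)$, $r=1,2,3$, do so, with $i_1<i_2<i_3$. Put $d_r\coloneqq j_r-i_r$.
We have $x_{i_2+d_3}=x_{i_2}\ne x_{i_2+d_2}$, so $0<|d_2-d_3|\le2s$. The word
$x[i_1-4s,i_1]$ occurs again after a shift by $d_2$ and after a shift by $d_3$.
It therefore has period $|d_2-d_3|$, a contradiction.
\end{proof}

\subsection{Rigid pairs of levels}

A pair $(k,m)$ with $2\le k\le m$ is \emph{rigid} for $W$ if:
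\begin{enumerate}[label=(R\arabic*)]
\item the orbit spelled by any cycle of $G_m$ contains all $k$-words of $W$;
\item two walks in $G_m$ of length at most $\gamma(k)/4$, with the same initial
node and the same final node, are equal.
\end{enumerate}
Note that (R1) implies $\gamma(m)\ge N(k)$.

Rigidity follows from near equality of frequencies. We first record that, if
$\ell+1\le L$ and $\nu$ has period at most $2L$, then
\begin{equation}\label{e.missing}
\nu[u]>0=\nu'[u]\text{ for some $k$-word }u\quad\Longrightarrow\quad
\|\nu-\nu'\|_{k+\ell}\ge\frac{\ell+1}{2L}.
\end{equation}
To see this, consider the words of length $k+\ell$ that contain $u$.

\begin{lemma}\label{l.rigid}
Let $k\ge2$, $0\le4\ell\le\gamma(k)$ and $k+\ell\le m$. Suppose that any two
measures spelled by closed walks in $G_m$ of length at most $2L$ satisfy
$\|\nu-\nu'\|_{k+\ell}<(\ell+1)/(4L)$. Then $(k,m)$ is rigid.
\end{lemma}

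\begin{proof}
Write $\gamma=\gamma(k)$, so that $\ell+1\le\gamma\le L$. Property (R1) follows
from \eqref{e.missing} with $\nu=\mu_W$.

Suppose that two walks violate (R2). Neither is an initial part of the other,
since $G_m$ has no closed walk shorter than $\gamma$. Delete their common
initial part, and append the same $\ell$ steps to both. We get walks
\[
\alpha=vy_1\cdots y_t,\qquad\alpha'=vy'_1\cdots y'_{t'}
\]
from a node $v$ to a common node, with $y_1\ne y_1'$ and $\ell<t,t'\le\gamma/2$.
Let $z$ be the suffix of $v$ of length $k-1$.

Consider the $(k+\ell)$-words of $\alpha$ ending at $y_1,\dots,y_{\ell+1}$. They
are distinct because $\ell<\gamma$, and each contains $zy_1$. None of them
occurs in $\alpha'$ ending at some $y'_j$. Otherwise, as $y_1\ne y_1'$, the word
$z$ would occur twice in $\alpha'$ at distance at most $\max(\ell,t')<\gamma$.

Close up $\alpha$ and $\alpha'$ by the same walk of length less than $L$. We get
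closed walks of lengths $p,p'\le2L$, which spell measures $\nu,\nu'$. Let $w$ be
one of the $\ell+1$ words above, and suppose that $c$ steps of the closing walk
end with $w$. Then $\nu[w]\ge(c+1)/p$ and $\nu'[w]=c/p'\le1/\gamma$. Since
$|p-p'|\le\gamma/2$,
\[
\nu[w]-\nu'[w]\ge\frac1p\Big(1-(p-p')\frac{c}{p'}\Big)\ge\frac1{4L}.
\]
Summing over these words contradicts the hypothesis.
\end{proof}

One rigid pair forces the number of words to grow.

\begin{lemma}\label{l.one}
If $W$ is forked at level $m$ and $(k,m)$ is rigid, then
$N(m)-N(k)>\gamma(k)/8$.
\end{lemma}

\begin{proof}
Suppose not. Call an arc of $G_m$ \emph{unavoidable} if it lies on every cycle.
By (R1), an arc that shares its prefix of length $k$ with no other arc is
unavoidable. So at most $2(N(m)-N(k))\le\gamma(k)/4$ arcs are avoidable. In
particular, every cycle has an unavoidable arc.

Let $C,C'$ be cycles that leave a fork $v$ by different arcs. These two arcs are
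avoidable. Starting from $v$, let $u$ and $u'$ be the first unavoidable arcs of
$C$ and $C'$. If $u\ne u'$, follow $C$ from $v$ to $u$, and then $C'$ from $u$
to $v$. This closed walk misses $u'$, which is impossible. So $u=u'$. The parts
of $C$ and $C'$ before $u$ are then different walks with the same endpoints and
of length at most $\gamma(k)/4$. This contradicts (R2).
\end{proof}

Four consecutive rigid pairs force the number of words to be small.

\begin{lemma}\label{l.four}
Suppose that $W$ is forked at level $q_4$, and that $(q_r,q_{r+1})$ is rigid for
$r=0,1,2,3$. If $G_{q_2}$ has at most $B$ forks, then
\[
N(q_0)\le4+4q_4\log_2(DB+1).
\]
\end{lemma}

\begin{proof}
By (R1), a shortest cycle of $G_{q_4}$ projects to a closed walk that uses every
arc of $G_{q_3}$. That walk visits some fork twice. Hence
$\gamma(q_4)\ge2\gamma(q_3)\ge2N(q_2)$. For $\mu=\mu_W$, every $q_4$-word has
measure at most $1/\gamma(q_4)$, so
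\[
H_\mu(q_4)\ge\log\gamma(q_4)\ge\log2+H_\mu(q_2).
\]
It follows that $h_\mu(q_2)\ge(\log2)/q_4$.

Let $T\coloneqq\lfloor\gamma(q_1)/4\rfloor$. A walk of length $T$ from a given
node of $G_{q_2}$ is determined by the last arc, if any, by which it leaves a
fork: the part up to that arc is unique by (R2), and the rest is forced. Hence
$Th_\mu(q_2)\le\log(DB+1)$. Finally, $N(q_0)\le\gamma(q_1)\le4T+4$.
\end{proof}

\section{Two isolation lemmas}\label{s.isolation}

For $t>0$, consider the second difference
\[
\Delta_t(f;\phi)\coloneqq\beta(f+t\phi)+\beta(f-t\phi)-2\beta(f)\ge0 .
\]
Testing $\beta(f+t\phi)$ with a measure $\nu$ gives
\begin{equation}\label{e.second}
\dfc_{f-t\phi}(\nu)\le\Delta_t(f;\phi)+2\dfc_f(\nu).
\end{equation}
Testing the two terms $\beta(f\pm t\phi)$ with $\nu$ and $\nu'$ gives
\begin{equation}\label{e.second2}
t\,|\langle\phi,\nu-\nu'\rangle|\le\Delta_t(f;\phi)+\dfc_f(\nu)+\dfc_f(\nu').
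\end{equation}

\subsection{Independent weights}

\begin{lemma}\label{l.iso1}
Let $k\ge1$, $b>0$, $\lambda\ge1$ and $t\coloneqq b\lambda^{-5}$. There is a
random step function $g$ of level $k$, with $\|g\|_\infty\le b$, such that for
each continuous $f'$ the following has probability at least
$1-\lambda^{-1}-D^ke^{-\lambda}$. Every maximizing measure $\mu$ of $f=f'+g$
satisfies
\[
\sum_{|w|=k}\dfc_{f-t\chi_{[w]}}(\mu)\le3t\lambda^{-3}.
\]
\end{lemma}

\begin{proof}
Put $s\coloneqq b/\lambda$, and let $\xi_w$, $|w|=k$, be independent with
density $e^{-|x|/s}/(2s)$. Put $\tilde g\coloneqq\sum\xi_w\chi_{[w]}$. Let
$g=\tilde g$ if $\|\tilde g\|_\infty\le b$, and $g=0$ otherwise. The second case
has probability at most $D^ke^{-\lambda}$.

The function $\Phi(\xi)\coloneqq\beta(f'+\tilde g)$ is convex and Lipschitz.
Almost everywhere, its partial derivatives are nonnegative and have sum $1$.
Translating one coordinate by at most $t$ changes the density of $\xi$ by a
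factor between $e^{-t/s}$ and $e^{t/s}$. With $\mathbf e_w$ the coordinate
vectors, we get
\[
\E\,\Delta_t(f'+\tilde g;\chi_{[w]})
=\int_0^t\E\big[\partial_w\Phi(\xi+r\mathbf e_w)
-\partial_w\Phi(\xi-r\mathbf e_w)\big]\,dr
\le\frac{3t^2}{s}\,\E\,\partial_w\Phi(\xi).
\]
The sum over $w$ is at most $3t\lambda^{-4}$. Apply Markov's inequality and
\eqref{e.second}.
\end{proof}

\subsection{Weights that vary slowly along orbits}

Fix integers $Q\ge256$, $\ell\ge0$ and $k\ge\max(1,3\ell)$. The point of the
next two lemmas is that their bounds involve only $Q$, and not $k$ or $\ell$.

\begin{lemma}\label{l.test}
There is a random step function $\phi$ of level $k+\ell$, with
$\|\phi\|_\infty\le1$, that has the following property. If $\nu,\nu'$ have
periods at most $Q(\ell+1)$ and $\|\nu-\nu'\|_k\ge1/Q$, then
$|\langle\phi,\nu-\nu'\rangle|\ge Q^{-5}/4$ with probability at least $1/8$.
\end{lemma}

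\begin{proof}
For $|w|=k$ put $\omega_w\coloneqq\min(\per(w),\ell+1)$, and let $\epsilon_w$ be
independent uniform signs. Define
\[
\psi\coloneqq\frac1{\ell+1}\sum_{|w|=k}
\epsilon_w\sqrt{\omega_w}\;S_{\ell+1}\chi_{[w]} .
\]
Let $\bar\psi$ be the truncation of $\psi$ to $[-Q^3,Q^3]$, and let
$\phi\coloneqq Q^{-3}\bar\psi$.

For fixed $x$, the numbers $c_w=S_{\ell+1}\chi_{[w]}(x)$ have sum $\ell+1$ and
satisfy $c_w\le1+\ell/\per(w)$. So $c_w\omega_w\le2(\ell+1)$, and
$\E\,\psi(x)^2\le2$. Since $|\psi-\bar\psi|\le Q^{-3}\psi^2$, Markov's
inequality shows that $|\langle\psi-\bar\psi,\nu-\nu'\rangle|>Q^{-2}/4$ has
probability at most $16/Q\le1/16$.

We claim that $\sum1/\omega_w\le2Q$, where $w$ runs over the $k$-words of an
orbit of period at most $Q(\ell+1)$. It suffices to show that the distinct words
starting in a block of $\ell+1$ consecutive positions contribute at most $2$.
Those with $\per(w)>\ell$ contribute at most $1$. Any two of the others overlap
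in at least $2\ell$ symbols. By the theorem of Fine and Wilf \cite{FW}, a word
with periods $q,q'$ and length at least $q+q'$ has period $\gcd(q,q')$. So these
words have the same least period $q$, and lie in one $q$-periodic sequence.
There are at most $q$ of them, which proves the claim.

Now $Z\coloneqq\langle\psi,\nu-\nu'\rangle
=\sum_w\epsilon_w\sqrt{\omega_w}\,(\nu[w]-\nu'[w])$. The claim and the
Cauchy--Schwarz inequality give $\E Z^2\ge Q^{-2}/(4Q)\ge Q^{-4}$. As
$\E Z^4\le3(\E Z^2)^2$, the Paley--Zygmund inequality gives $|Z|\ge Q^{-2}/2$
with probability at least $3/16$. The lemma follows.
\end{proof}

\begin{lemma}\label{l.iso2}
Let $b>0$ and $P\le Q(\ell+1)$. There is a random step function $g$ of level
$k+\ell$, with $\|g\|_\infty\le b$, such that for each continuous $f'$ the
function $f=f'+g$ satisfies the following implication with probability at least
$1-1/Q$.

If at most $e^Q$ periodic measures have period at most $P$ and deficit at most
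$5b$, then any two periodic measures with period at most $P$ and deficit at most
$bQ^{-17}$ satisfy $\|\nu-\nu'\|_k<1/Q$.
\end{lemma}

\begin{proof}
Let $g\coloneqq\sum_{r=1}^{Q^2}\xi_r\phi_r$. Here the $\phi_r$ are copies of the
function of Lemma~\ref{l.test}, the $\xi_r$ are uniform in $[-b/Q^2,b/Q^2]$, and
all of them are independent.

Let $\mathcal P$ be the set of periodic measures of period at most $P$ with
$\dfc_{f'}\le3b$. This set is not random, and $|\dfc_f-\dfc_{f'}|\le2b$. If
$\#\mathcal P>e^Q$, the implication is vacuous. Otherwise, outside an event of
probability at most $e^{2Q}(7/8)^{Q^2}\le1/(2Q)$, each pair in $\mathcal P$ with
$\|\nu-\nu'\|_k\ge1/Q$ has $|\langle\phi_r,\nu-\nu'\rangle|\ge Q^{-5}/4$ for
some $r$.

Put $t\coloneqq bQ^{-11}$. As a function of $\xi_r$, the number $\beta(f)$ is
convex and $1$-Lipschitz. So the integral of $\Delta_t(f;\phi_r)$ over
$\xi_r\in\R$ is at most $2t^2$, and
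\[
\E\sum_r\Delta_t(f;\phi_r)\le Q^4t^2/b=tQ^{-7}.
\]
Outside an event of probability at most $1/(2Q)$, this sum is at most
$2tQ^{-6}$. Then, by \eqref{e.second2}, two measures with deficit at most
$bQ^{-17}=tQ^{-6}$ satisfy
$|\langle\phi_r,\nu-\nu'\rangle|\le4Q^{-6}<Q^{-5}/4$ for all $r$. If their
periods are at most $P$, they belong to $\mathcal P$, and so
$\|\nu-\nu'\|_k<1/Q$.
\end{proof}

\section{Proof of prevalence}\label{s.proof}

Assume \eqref{e.super} or \eqref{e.alt}. The main step is the following.

\begin{proposition}\label{p.main}
For every sufficiently large even integer $\Lambda$ there is a series $g$ of
independent random step functions, each of a fixed level, with the following
properties. The norms of its terms have deterministic bounds with sum at most
$1/\Lambda$. If $\Lip_\ba(f_0)\le\Lambda-1$, then $f_0+g$ has property~$\sP$
with probability at least $1-1/\Lambda$.
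\end{proposition}

Throughout, $\Lambda$ is large in terms of $D$ and $\ba$ only.

\subsection{Choice of a scale}

Put $\lambda_j\coloneqq\Lambda^{2^j}$ for $j\ge0$, and
\[
\kappa(\delta)\coloneqq\min\{k\ge2: A_k\le\delta\}.
\]

\begin{lemma}\label{l.scale}
There is $\delta_*>0$ such that $n\coloneqq\kappa(\delta_*)$ satisfies
$n\ge\Lambda^6$ and
\begin{gather}
\kappa(\delta_*\Lambda^{-220})\le(1+2\Lambda^{-6})\,n,\label{e.steep}\\
n\lambda_j^{-1/10}\le\kappa(\delta_*\lambda_j^{-220i})\le n\lambda_j^{1/10}
\qquad(j\ge0,\ |i|\le21).\label{e.window}
\end{gather}
\end{lemma}

\begin{proof}
Assume \eqref{e.super}. The sequence
$\tau_i\coloneqq\log\kappa(\Lambda^{-220i})$, $i\in\Z$, is positive,
nondecreasing and unbounded, and $\tau_i=o(i)$ as $i\to+\infty$. Put
$\epsilon=\Lambda^{-6}$. It suffices to find arbitrarily large $i_*$ such that
$|\tau_i-\tau_{i_*}|\le\epsilon|i-i_*|$ for all $i$, and to take
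$\delta_*=\Lambda^{-220i_*}$.

We use the covering argument of the Hardy--Littlewood maximal inequality. If
there is no such $i_*$ in $[J,2J]$, then each integer of $[J,2J]$ is an endpoint
of an interval $[i,i']$ with $\tau_{i'}-\tau_i>\epsilon(i'-i)$. For large $J$
all these intervals have $i'\le3J$. Extract a subfamily with the same union that
covers no point more than twice. Its total length is at least $J/2$, so
$2\tau_{3J}\ge\epsilon J/2$. This fails for large $J$.

Now assume \eqref{e.alt}, and put $s=10^5-1$. There is $k_*\ge2$ such that
$A_{2k}\le2^{-s}A_k$ for $k\ge k_*$. Hence
$\kappa(\delta')\le k_*\kappa(\delta)(\delta/\delta')^{1/s}$ whenever
$\delta'\le\delta$. Since $21\cdot220/s<1/20$, every $\delta_*$ satisfies
\eqref{e.window}. Suppose that \eqref{e.steep} fails for all small $\delta_*$.
By iteration there is $c>0$ with $\kappa(c\delta)>4\kappa(\delta)$ for all small
$\delta$. Taking $\delta=A_k$ with $k$ large, we get
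\[
8ka_{4k}\ge2(A_{4k}-A_{8k})\ge A_{4k}>cA_k\ge cka_{2k}.
\]
As $\ba$ is monotone, this contradicts $\liminf a_{2k}/a_k=0$.
\end{proof}

\subsection{The perturbation}

Fix $\delta_*$ and $n$ as in the lemma. Each number $\lambda=\lambda_j$ defines
a \emph{stage}, with the following data:
\[
\delta_i\coloneqq\delta_*\lambda^{-220i},\quad
k_i\coloneqq\kappa(\delta_i),\quad
b_i\coloneqq\frac{\delta_i}{n\lambda^2},\quad
\ell\coloneqq\lfloor n\lambda^{-10}\rfloor,\quad
Q\coloneqq\lambda^{12},\quad L\coloneqq n\lambda .
\]
Let $I\coloneqq\{-20,\dots,20\}$ if $n\ge\lambda$, and
$I\coloneqq\{0,\dots,20\}$ otherwise. We have $Q(\ell+1)\ge4L$. For $i\in I$,
\eqref{e.window} gives
\begin{equation}\label{e.room}
k_i\ge4\ell+3,\qquad k_i-2\ell-1\ge n\lambda^{-1/10}/2 .
\end{equation}

For each stage take the following random functions, all of them independent:
\begin{itemize}
\item for each $i\in I$, the function of Lemma~\ref{l.iso2} with
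$k=k_i-\ell$, $b=b_i$ and $P=2L$;
\item the function of Lemma~\ref{l.iso1} with $k=k_{20}$ and $b=b_{20}$.
\end{itemize}
Let $g$ be their sum over all stages. A term with index $i$ has level $k_i$ and
supremum norm at most $b_i$. Since
\[
\delta_i/2\le A_{k_i-1}-A_{k_{i+1}}\le k_{i+1}\,a_{k_i-1}
\le n\lambda^{1/10}a_{k_i-1},
\]
its norm is at most $b_i(1+2/a_{k_i-1})\le(2a_0+4)\lambda^{-19/10}$. These
bounds have sum at most $1/\Lambda$.

Let $f\coloneqq f_0+g$, so that $\Lip_\ba(f)\le\Lambda$. From now on deficits
refer to $f$. Apply the isolation lemmas to each term, conditionally on all the
others. With probability at least $1-41\sum_j\lambda_j^{-12}\ge1-1/\Lambda$, all
the implications of Lemma~\ref{l.iso2} hold. By the Borel--Cantelli lemma,
almost surely the conclusion of Lemma~\ref{l.iso1} holds at all but finitely
many stages.

Fix an outcome with both properties, and suppose that $f$ does not have
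property~$\sP$. Let $\mu$ be an ergodic maximizing measure, and let $K$ be its
support. Then $\mu$ has no atoms. Proposition~\ref{p.main} will follow once we
reach a contradiction.

\subsection{The descent}

Call a stage \emph{active} if there is a periodic orbit $W$ such that:
\begin{enumerate}[label=(A\arabic*)]
\item $W$ has period at most $L$, it is forked at level $k_{20}+\ell$, and its
words of that length are words of $K$;
\item if $n\ge\lambda^2$, then $W$ satisfies $\gamma(k_{-20}-2\ell)\ge n/\lambda$;
\item at most $e^Q$ periodic measures have period at most $2L$ and deficit at
most $\delta_{-20}/n$.
\end{enumerate}
When $n<\lambda^2$ only (A1) needs checking, because there are at most
$D^{2L+1}\le e^Q$ periodic measures of period at most $2L$.

\begin{lemma}\label{l.top}
Some stage is active.
\end{lemma}

\begin{proof}
Let $m_j$ be the level $k_{21}$ of the stage $\lambda_j$. By \eqref{e.window},
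\[
H_\mu(m_{j+1})-H_\mu(m_j)\le n\lambda_j^{1/5}h_\mu(m_j).
\]
As $\mu$ has no atoms, $H_\mu(m_j)\to\infty$. Hence
$h_\mu(m_j)\ge\lambda_j^{-1/4}$ for infinitely many $j$. Take such a $j$, large.
Then the hypotheses of Lemma~\ref{l.start} hold with $k=k_{20}$, $m=k_{21}$,
$T=\lambda/2$ and $t=b_{20}\lambda^{-5}$. Indeed, the first follows from
$V_m(f)\le\Lambda\delta_{20}\lambda^{-220}$, the second from
Lemma~\ref{l.iso1}, and the third from $m\le n\lambda^{1/10}$. Since
$\lambda>n$, we have $\ell=0$, and Lemma~\ref{l.start} gives (A1).
\end{proof}

\begin{lemma}\label{l.descent}
If the stage $\lambda_j$ is active, then $j\ge1$ and the stage $\lambda_{j-1}$
is active.
\end{lemma}

\begin{proof}
We use the data of the stage $\lambda=\lambda_j$, and $N,\gamma$ refer to its
orbit $W$. Put $\lambda'\coloneqq\sqrt\lambda$ and
$\ell'\coloneqq\lfloor n\lambda^{-5}\rfloor\ge3\ell$. By Lemma~\ref{l.forks} and
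\eqref{e.room}, every graph $G_k(W)$ used below has at most
$2(20\lambda^{11/10}+1)^2\le\lambda^3$ forks.

\smallskip\noindent\emph{Step 1: rigid pairs.}
Put $\epsilon_i\coloneqq b_iQ^{-17}=\lambda^{14}\delta_{i+1}/n$. Since
$5b_i\le\delta_{-20}/n$, condition (A3) and Lemma~\ref{l.iso2} show that for
$i\in I$, and for measures of period at most $2L$,
\begin{equation}\label{e.close}
\dfc_f(\nu),\ \dfc_f(\nu')\le\epsilon_i\quad\Longrightarrow\quad
\|\nu-\nu'\|_{k_i-\ell}<\frac1Q\le\frac{\ell+1}{4L}.
\end{equation}
Let $k_{i+1}+\ell\le m\le k_{20}+\ell$. By \eqref{e.closing}, a measure spelled
in $G_m(W)$ has deficit at most $2\Lambda\delta_{i+1}/(\ell+1)\le\epsilon_i$.
Also $4\ell\le\gamma(k_i-2\ell)$: either $\ell=0$, or (A2) applies. So
Lemma~\ref{l.rigid} gives:
\begin{equation}\label{e.pairs}
(k_i-2\ell,\,m)\text{ is rigid if }i\in I\text{ and }
k_{i+1}+\ell\le m\le k_{20}+\ell .
\end{equation}

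\smallskip\noindent\emph{Step 2: the levels are well separated.}
We claim that
\begin{equation}\label{e.gaps}
k_{i+1}-k_i\ge\ell'\qquad(i\in I,\ i<20).
\end{equation}
If this fails for some $i$, then $\ell'\ge1$, so (A2) applies. The pair
$(k,m)=(k_i-2\ell,k_{i+1}+\ell)$ is rigid, and $m-k\le2\ell'$. Each difference
$N(q)-N(q-1)$ is at most $D$ times the number of forks of $G_q(W)$. By
Lemma~\ref{l.one},
\[
\frac{n}{8\lambda}<N(m)-N(k)\le2\ell'D\lambda^3\le\frac{2Dn}{\lambda^2},
\]
which is false. This proves \eqref{e.gaps}. If $j=0$, then \eqref{e.steep} gives
$k_1-k_0\le2n\Lambda^{-6}<\ell'$. Therefore $j\ge1$.

The stage $\lambda'=\lambda_{j-1}$ has $\ell'$ in place of $\ell$, and has
$k_{\pm10}$, $\delta_{-10}$ in place of $k_{\pm20}$, $\delta_{-20}$.

\smallskip\noindent\emph{Step 3: a shorter orbit.}
Put $q_r\coloneqq k_{12+2r}-2\ell$ for $0\le r\le4$. By \eqref{e.pairs} and
\eqref{e.gaps}, the pairs $(q_r,q_{r+1})$ are rigid. By Lemma~\ref{l.four},
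\[
N(q_0)\le4+4n\lambda^{1/10}\log_2(D\lambda^3+1)\le n\lambda'/2 .
\]
By \eqref{e.gaps}, $k_{10}+\ell'\le q_0$. In $G_{k_{10}+\ell'}(W)$, concatenate
two cycles that leave a fork by different arcs. They spell an orbit $W'$ of
period at most $n\lambda'$, which satisfies (A1) for the stage $\lambda'$. If
$n<\lambda$ we are done.

\smallskip\noindent\emph{Step 4: few competitors.}
Suppose $n\ge\lambda$, and put $q\coloneqq k_{-18}-2\ell$. The pair
$(k_{-20}-2\ell,q)$ is rigid, so
\[
\gamma(q)\ge N(k_{-20}-2\ell)>k_{-20}-2\ell\ge n/\lambda' .
\]
Since $q\le k_{-10}-2\ell'$ and $G_q(W')\subset G_q(W)$, the orbit $W'$
satisfies (A2) for the stage $\lambda'$.

Let $\nu$ have period at most $2n\lambda'$ and deficit at most $\delta_{-10}/n$.
Both $\nu$ and $\mu_W$ have deficit at most $\epsilon_{-18}$. By \eqref{e.close}
and \eqref{e.missing}, $\nu$ is spelled by a closed walk in $G_q(W)$ of length
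at most $2n\lambda'$. This walk visits each node at most
$2n\lambda'/\gamma(q)\le2\lambda$ times. It visits some fork, because the graph
is strongly connected and has forks. So it is determined by the sequence of at
most $2\lambda^4$ arcs by which it leaves forks. The number of such $\nu$ is
therefore at most
\[
(D\lambda^3+1)^{2\lambda^4}\le\exp(\lambda^6)=\exp\big((\lambda')^{12}\big).
\]
This is (A3) for the stage $\lambda'$.
\end{proof}

Lemmas~\ref{l.top} and \ref{l.descent} contradict each other, so
Proposition~\ref{p.main} is proved.

\begin{proof}[Proof of Theorem~\ref{t.series}]
We take an infinite convolution, as in \cite{HSY}. For all large $r$, let
$g^{(r)}$ be given by Proposition~\ref{p.main} with $\Lambda=2^r$. For each
periodic orbit $O$, of period $p$, put $\chi_O\coloneqq\chi_{O,p+1}$. Let $t_O$
be uniform in $[0,\eta_O]$, where $\eta_O>0$ and
$\sum_O\eta_O\|\chi_O\|_\ba<\infty$. Take all of these independent, and let
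\[
f\coloneqq f_0+\sum_rg^{(r)}-\sum_Ot_O\chi_O .
\]
Condition on everything except $g^{(r)}$. For large $r$, we see that $f$ has
property~$\sP$ with probability at least $1-2^{-r}$. So it has property~$\sP$
almost surely.

Now condition on everything except $t_O$. By Lemma~\ref{l.lock}, there is at
most one value of $t_O$ for which $\mu_O$ maximizes $f$ and $f\notin\lock$.
There are countably many orbits $O$, so $f\in\lock$ almost surely.
\end{proof}

\section{Spaces where prevalence fails}\label{s.negative}

In this section $X=\Omega$.

\subsection{Polynomial decay}

The next proposition completes the proof of Theorem~\ref{t.dichotomy}. As in
\cite{JLS}, we use the distance to an aperiodic substitution subshift. That
paper takes the Fibonacci subshift. We take a substitution whose two blocks have
identical statistics, which works for every exponent.

\begin{proposition}\label{p.doubling}
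If $\liminf a_{2n}/a_n>0$, then property~$\sP$ fails on a nonempty open subset
of $C^\ba(\Omega)$.
\end{proposition}

\begin{proof}
Define the \emph{$j$-blocks} $u_j,v_j$ by $u_0=0$, $v_0=1$ and
\[
u_{j+1}=u_ju_jv_ju_jv_jv_j,\qquad v_{j+1}=u_ju_jv_jv_ju_jv_j .
\]
Let $Y$ be the set of sequences all of whose subwords occur in blocks, and let
$\mu$ be an invariant measure on $Y$. In a concatenation of $j$-blocks, a
$j$-block can start only at a multiple of $6^j$. This follows by induction,
since $u_ju_j$ marks the beginning of a $(j+1)$-block.

Given $k\ge1$, take the least $j$ with $6^j\ge k$, and put $R=6^{j+1}\le36k$.
Let $E$ be the set of points that begin with two $(j+1)$-blocks. By the above,
\[
1-\chi_{Y,3R}\le S_R\chi_E\le1 .
\]
As $R$ can be arbitrarily large, $Y$ has no periodic point.

Let $\phi\colon\Omega\to[0,1]$ have level $k$. The strings $uuvuvvu$ and
$uuvvuvu$ have the same consecutive pairs, with multiplicity. So $S_R\phi$ has a
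constant value $Rc$ on $E$, with $c\in[0,1]$. For any invariant $\nu$,
\[
0=\big\langle\chi_E\,S_R(\phi-c),\nu\big\rangle
=\big\langle (S_R\chi_E)\cdot(\phi-c)\circ\sigma^{R-1},\nu\big\rangle .
\]
Hence $|\langle\phi,\nu\rangle-c|\le\langle\chi_{Y,108k},\nu\rangle$. In
particular $c=\langle\phi,\mu\rangle$.

Suppose that the longest prefix of $x$ that is a word of $Y$ has length $m$. By
the hypothesis on $\ba$, for some constant $C$,
\[
\sum_{k\ge1}(a_{k-1}-a_k)\chi_{Y,108k}(x)=a_{\lfloor m/108\rfloor}
\le Ca_m=C\,d_\ba(x,Y).
\]
Lemma~\ref{l.layers} now gives
$|\langle g,\nu-\mu\rangle|\le C\Lip_\ba(g)\langle d_\ba(\cdot,Y),\nu\rangle$.
So if $\Lip_\ba(g)<1/C$, all maximizing measures of $g-d_\ba(\cdot,Y)$ are
carried by $Y$.
\end{proof}

\subsection{Staircase sequences: denseness}

We turn to Theorem~\ref{t.generic}. Put $c_j\coloneqq2^{-(2j-1)!}$ and
$c_j'\coloneqq2^{-(2j)!}$ for $j\ge1$. Given $n_0=0$ and even integers
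$n_j>2n_{j-1}$, define
\begin{equation}\label{e.stairs}
a_k\coloneqq\begin{cases}c_j/n_j&\text{if }2n_{j-1}\le k<n_j,\\
c_j'/n_j&\text{if }n_j\le k<2n_j.\end{cases}
\end{equation}
Then $A_{n_j}\le2c_j'$ and $A_{2n_j}\le2c_{j+1}$. (Multiplying $a_k$ by
$1+2^{-k}$ gives a strictly decreasing sequence with the same space.) We show
that $\lock$ is dense for every choice of the $n_j$, and that prevalence fails
for a suitable choice. The denseness proof follows the scheme of
\cite{QS,HLMXZ}.

\begin{lemma}\label{l.criterion}
Let $O$ have period $p$, put $\eta=\dfc_f(\mu_O)$, and let $1\le\ell<m$. Suppose
that distinct points of $O$ differ within their first $m-\ell$ symbols, and that
$\ell(t-\eta)\ge p\eta+2V_m(f)$. Then $\mu_O$ maximizes $f-t\chi_{O,m}$.
\end{lemma}

\begin{proof}
It suffices to bound the Birkhoff sums of $e_f+t\chi_{O,m}-\eta$ from below.
Along an orbit, call a time \emph{good} if $\chi_{O,m}$ vanishes there. At two
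good times at most $\ell$ apart, the orbit follows the same trajectory in $O$,
and all times in between are good. By \eqref{e.mane}, a run of good times
contributes at least $-p\eta-2V_m(f)$. The gap before the next run has length at
least $\ell$, so it contributes at least $\ell(t-\eta)$.
\end{proof}

\begin{proposition}
For any sequence of the form \eqref{e.stairs}, $\lock$ is dense in
$C^\ba(\Omega)$.
\end{proposition}

\begin{proof}
Let $\Lip_\ba(f_*)\le1/2$ and $0<\delta<1/2$. By scaling and
Lemma~\ref{l.lock}, it suffices to find a function with property~$\sP$ within
$4\delta$ of $f_*$. Take $j$ large, and write $n,c,c',c''$ for
$n_j,c_j,c'_j,c_{j+1}$. Put $t\coloneqq\delta c'/n$. Implied constants depend
only on $f_*$ and $\delta$.

Take a $p$-word in the support of a maximizing measure of $f_*$, and repeat it
periodically. By \eqref{e.mane}, the resulting orbit $O_*$ has deficit $O(1/p)$.
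Choose $p=O(n/c')$ so that this deficit is at most $t/2$, and put
$f\coloneqq f_*-t\chi_{O_*,2n}$. Then $\|f-f_*\|_\ba\le2\delta$ and
$\Lip_\ba(f)\le1$. A maximizing measure of $f$ gives mass at least $1/2$ to the
$2n$-words of $O_*$, and so mass at least $1/(2p)$ to one of them. Hence its
support contains a point $x_*$ whose initial $2n$-word recurs after
$q_*\le2p$ steps.

Suppose first that some orbit of period at most $n/2$ has deficit at most
$20c'/n$ for $f$. Since $c'/c\to0$, Lemma~\ref{l.criterion} applies with $m=n$,
$\ell=n/2$ and $\delta c/n$ in place of $t$, and we are done.

Suppose that there is no such orbit. Then
\begin{equation}\label{e.noruns}
\per(x[0,3n/2))\le n/2\quad\Longrightarrow\quad S_{n/2}e_f(x)>c'.
\end{equation}
Indeed, take a multiple $q\in(n/4,n/2]$ of the period. By \eqref{e.mane},
$S_qe_f(x)>5c'-2A_n\ge c'$.

Call the sum of $e_f$ over a periodic orbit its \emph{cost}. Repeating the first
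$q_*$ symbols of $x_*$ gives an orbit of cost at most $4c''$. By
\eqref{e.noruns} its period exceeds $n/2$.

Now let $O$ be any orbit of period $p>n/2$ and cost at most $\Delta$, where
$4c''\le\Delta\le\delta c'/10$. Its deficit is at most $t/2$. Put
$\ell\coloneqq\lceil4\Delta/t\rceil\le n/2$. If the points of $O$ differ within
their first $2n-\ell$ symbols, then Lemma~\ref{l.criterion} applies with $m=2n$,
and we are done. Otherwise there are $x\in O$ and $1\le q\le p/2$ such that $x$
and $\sigma^qx$ share their first $2n-\ell$ symbols. Repeating the first $q$
symbols of $x$ gives an orbit of cost at most
\[
\Delta+2A_{2n-\ell+1}\le\Delta+8\Delta/\delta+4c''\le10\Delta/\delta .
\]
Its period is at most $p/2$, and by \eqref{e.noruns} it still exceeds $n/2$.

Start from $\Delta=4c''$. The period can be halved only $O(\log(1/c'))$ times,
and during these steps $\Delta\le c''(c')^{-O(1)}\le\delta c'/10$ if $j$ is
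large. So the process ends with an application of Lemma~\ref{l.criterion}.
\end{proof}

\subsection{Staircase sequences: failure of prevalence}

We construct a random function $f_0$ such that, for each fixed $g$ with
$\Lip_\ba(g)\le1$, the sum $f_0+g$ fails property~$\sP$ with probability at
least $1/2$. It rewards a random family of patterns of random density, so that
$g$ is unlikely to single out one of them. This device comes from lower bounds
for radio broadcasting \cite{ABLP}.

\begin{proof}[Proof of Theorem~\ref{t.generic}]
\emph{Random sets.} Put $p_0=1$, and suppose that $p=p_{j-1}$ is defined. Put
$J\coloneqq\lceil14c_j/c_{j+1}\rceil$ and $Z\coloneqq2^{j+3}4^pJ$. Given an
integer $N\ge20$, choose $z$ uniformly in $\{1,\dots,Z\}$. Form $\Pi_j$ by
keeping each integer of $(N,3N/2)$ independently with probability $2^{-z}$. A
given set of $s$ such integers meets $\Pi_j$ in exactly one point with
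probability
\begin{equation}\label{e.radio}
\frac1Z\sum_{z=1}^Zs2^{-z}(1-2^{-z})^{s-1}
\le\frac2Z\int_0^1s(1-y)^{s-1}\,dy\le\frac2Z .
\end{equation}
Fix $N$ so large that $\Pi_j$ is empty with probability at most $2^{-j-2}$. Put
\[
n=n_j\coloneqq20Np,\qquad p_j\coloneqq(4^n)!,\qquad\alpha_j\coloneqq c_j/n_j .
\]
This defines $\ba$ through \eqref{e.stairs}. Take the sets $\Pi_j$ independent.

\smallskip\noindent\emph{The function $f_0$.}
Take a bi-infinite $p$-periodic binary sequence, called the \emph{background},
and a set $C$ of integers with $0\in C\subset[0,p)$. Take integers
$(t_i)_{i\in\Z}$ whose gaps $(t_{i+1}-t_i)/p$ form a concatenation of strings
\[
(2N+1,\ 2N+2,\ \dots,\ 2N+20,\ r,\ 3N-r),\qquad r\in\Pi_j .
\]
Flip the symbols on all the \emph{clusters} $t_i+C$. The subwords of sequences
obtained in this way are called \emph{legal}. Let $E_j$ be the set of points
that begin with a legal $n$-word, and put
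\[
f_0\coloneqq500\sum_{j\ge1}\alpha_j\chi_{E_j}\in C^\ba(\Omega).
\]

If two legal words overlap in at least $n/2=10Np$ symbols, their union is legal.
Indeed, the overlap contains $p$ consecutive positions that are flipped in
neither description, so the backgrounds agree. The flipped positions then agree
too, and they include two consecutive whole clusters. This determines $C$ and
one gap. The allowed sequences of gaps are defined by a nearest-neighbor rule,
so the two descriptions can be joined at that gap.

For an integer $r\in(N,3N/2)$, let $w_r$ be the word on $[t_0,t_{42})$ when the
gaps are
\[
2N+1,\dots,2N+20,\ r,\ 3N-r,\ 2N+1,\dots,2N+20 .
\]
It also depends on its \emph{type}, that is, on $C$ and on the background seen
from $t_0$. There are at most $4^p$ types. The length of $w_r$ is less than $7n$
and does not depend on $r$. Changing $r$ moves one cluster by a multiple of $p$,
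and affects neither the first nor the last $2n$ symbols. Every legal word of
length at least $11n$ contains some $w_r$ with $r\in\Pi_j$.

\smallskip\noindent\emph{Near ties.}
Fix $g$ with $\Lip_\ba(g)\le1$, and put
$g_j(x)\coloneqq g(x_0\cdots x_{2n_j-1}000\cdots)$. Both $g-g_{j-1}$ and
$g_j-g_{j-1}$ are bounded by $\alpha_j$ in absolute value. For each type, let
$\Gamma(r)\in[-7c_j,7c_j]$ be the sum of $g_j-g_{j-1}$ over all windows of
length $2n$ in $w_r$. Divide the values of $r$ into $J$ classes, on each of
which $\Gamma$ varies by at most $c_{j+1}$. By \eqref{e.radio}, with probability
at least $1/2$ the following holds for all $j$:
\begin{itemize}
\item[$(*)$] $\Pi_j$ is nonempty, and for each type and each $r\in\Pi_j$ there
is $r'\in\Pi_j$ with $r'\ne r$ and $|\Gamma(r)-\Gamma(r')|\le c_{j+1}$.
\end{itemize}
Assume this. The function
$F_j\coloneqq g_j+500\sum_{i\le j}\alpha_i\chi_{E_i}$ has level $2n_j$. We prove
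by induction:
\begin{itemize}
\item[$(T_j)$] There are distinct words $u,v$ of length $p_j$, with the same
first $2n_j$ symbols, such that for $F_j$ the orbit of $u^\infty$ has deficit
$0$ and the orbit of $v^\infty$ has deficit at most $c_{j+1}/p_j$.
\end{itemize}
Since $F_0$ is constant, $(T_0)$ holds. Assume $(T_{j-1})$. In a concatenation
of $u$ and $v$, the sum of $F_{j-1}$ over a block depends only on that block.
Placing the copies of $v$ according to the rule for gaps gives a periodic orbit
contained in $E_j$. Its deficit for $F_{j-1}$ is at most $c_j/(Np)=20\alpha_j$.
Hence
\begin{equation}\label{e.gain}
\beta(F_j)\ge\beta(F_{j-1})+479\alpha_j .
\end{equation}

By \eqref{e.closing}, $F_j$ has a periodic maximizing measure $\nu$ of period at
most $4^n$. By \eqref{e.gain}, $\nu(E_j)\ge478/500$. So this orbit has $11n$
consecutive points of which fewer than $n/2$ lie outside $E_j$. Joining the
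legal windows, we find in it a legal word of length $11n$, and so some $w_r$
with $r\in\Pi_j$.

Let $u$ be the word of length $p_j$ of this orbit that begins there. Obtain $v$
from it by replacing $w_r$ with $w_{r'}$, where $r'$ is given by $(*)$. This
replacement does not change the sum of $\chi_{E_j}$, since both words are legal.
It does not change the sum of $F_{j-1}$, since a window of length
$2n_{j-1}\le p$ meets at most one cluster. So it changes the sum of $F_j$ by
$\Gamma(r')-\Gamma(r)$. This proves $(T_j)$, and hence \eqref{e.gain} for all
$j$.

\smallskip\noindent\emph{Conclusion.}
Let $O$ be a periodic orbit. For large $j$ its period divides $p_{j-1}$, whereas
no legal $n_j$-word has period $p_{j-1}$. So $O$ misses $E_j$ for all large $j$,
and by \eqref{e.gain},
\[
\langle f_0+g,\mu_O\rangle\le\beta(F_{j-1})+\alpha_j
<\beta(F_j)-\alpha_{j+1}\le\beta(f_0+g).
\]
Thus $f_0+g$ fails property~$\sP$ with probability at least $1/2$.

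Finally, any compactly supported probability on $C^\ba(\Omega)$ gives positive
mass to a ball of radius $1$, say with center $g_*$. The function $f_0$ depends
continuously on $(\Pi_j)$ in the supremum norm, so Fubini's theorem applies. It
gives a value of $f_0$ such that $(f_0-g_*)+g$ fails property~$\sP$ for a set of
$g$ of positive measure. So property~$\sP$ is not prevalent.
\end{proof}

\section{Directions for future research}\label{s.questions}

Our results do not classify all sequences $\ba$. Those that remain are
irregular: they satisfy $\liminf a_{2n}/a_n=0<\limsup a_{2n}/a_n$, and they do
not satisfy \eqref{e.super}. By Theorem~\ref{t.generic}, a criterion for
prevalence in this range must differ from a criterion for denseness. Two test
cases seem natural. Can the constant $2^{-10^5}$ in Theorem~\ref{t.dichotomy},
which we did not optimize, be raised to $1/2$? Is $\lock$ prevalent as soon as
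$\liminf n^sA_n=0$ for every $s$?

We also do not know whether independent Haar coefficients, as in \cite{BZ},
suffice as perturbations in the whole range \eqref{e.super}.

\end{document}
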